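\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\RB}{\mathfrak{RB}^{\lambda}}
\newcommand{\RBi}{\mathfrak{RB}^{\lambda}_{\infty}}
\newcommand{\Ai}{\mathcal{A}_{\infty}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\frakC}{\mathfrak{C}_{\mathrm{RBA}_\lambda}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cut}{\mathord{]}\mathord{[}}
\newcommand{\wm}{\widetilde{m}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[Rota-Baxter algebras and bracketed words]{Bracketed words and the minimal model for Rota-Baxter algebras of any weight}
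\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Wang and Zhou that the dg operad of homotopy Rota-Baxter algebras of any weight is the minimal model of the operad of Rota-Baxter algebras. Once the product is made strictly associative, this dg operad has a basis of bracketed words, and up to lower terms its differential replaces a bar $|$ by the pair of symbols $\cut$. This gives acyclicity over any commutative ring, without Gr\"obner bases or monomial orders. A single computation, applied to $T$ and to $T+\lambda\Id$, shows that the differential squares to zero and yields the Jacobi identities of the controlling $L_\infty$-algebra.
\end{abstract}

\subjclass[2020]{18M70, 17B38, 16E40, 16S80}
\keywords{bracketed word, homotopy Rota-Baxter algebra, $L_\infty$-algebra, minimal model, operad, Rota-Baxter algebra}

\maketitle
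\tableofcontents

\section*{Introduction}

Two questions can be asked about any kind of algebraic structure: what is its homotopy version, and which $L_\infty$-algebra controls its deformations? A minimal model of the governing operad answers both \cite{KS00,VdL02}. For a Koszul operad, such a model is supplied by Koszul duality \cite{LV12}. Beyond this case one often has to guess the differential. It then remains to prove that its square is zero and that there is no homology in positive degrees.

Rota-Baxter algebras, which go back to Baxter \cite{Bax60} and are surveyed in \cite{Guo12}, lie beyond this case, because their defining identity
\begin{equation}\label{Eq: RB}
T(a)T(b)=T\big(aT(b)+T(a)b+\lambda ab\big)
\end{equation}
is not quadratic. Dotsenko and Khoroshkin \cite{DK13} found the generators of the minimal model. In weight zero, controlling $L_\infty$-algebras were obtained from derived brackets by Lazarev, Sheng and Tang \cite{LST21} and by Das and Mishra \cite{DM20}; for later uses of that technique in nonzero weight, see \cite{SWZ23,Yang26}. For any weight $\lambda$, Wang and Zhou constructed the controlling $L_\infty$-algebra \cite[Theorem 8.1]{WZ21}, read off from it a dg operad $\RBi$, and proved that $\RBi$ is the minimal model of the Rota-Baxter operad \cite[Theorem 10.4]{WZ21}; see also \cite{WZ24}.

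We know of two earlier proofs that $\RBi$ is acyclic in positive degrees. Wang and Zhou order the tree monomials path-lexicographically, define a homotopy by recursion on ``effective'' monomials, and check it case by case. A shorter argument of Dotsenko is sketched in \cite[Remark 10.12]{WZ21}. It filters $\RBi$ by an ordered set of trees, identifies the associated graded complex with the minimal model of a monomial operad, and appeals to the resolutions of \cite{DK13}. Later work on Nijenhuis algebras \cite{SWZZ24}, Rota-Baxter systems \cite{QWZ25} and Rota-Baxter Lie algebras \cite{CWZ26} also goes through monomial orders or monomial operads. Both proofs presuppose that $\partial^2=0$, which in \cite{WZ21} rests on the long computation of Appendix A.

\medskip

The earlier proofs take $T(T(a)b)$ as the leading term of \eqref{Eq: RB}. We first make the product strictly associative, which costs only the contractibility of the associahedra, and then take $T(a)T(b)$ instead. Writing $[a_1|\cdots|a_n]$ for the higher operator $T_n(a_1,\dots,a_n)$, we find that the leading part of the differential is the substitution
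\[
|\ \longmapsto\ \cut\ .
\]
All its other terms lower one explicit natural number. So the words containing $|$ or $\cut$ cancel in pairs, and those that remain have degree zero. The equation $\partial^2=0$ takes a few lines, because $T$ and $T+\lambda\Id$ satisfy the same differential equation.

Several ingredients come from elsewhere. The words that remain are the Rota-Baxter words of Ebrahimi-Fard and Guo \cite{EG08}. Cancellation in pairs is an elementary case of algebraic Morse theory \cite{Sko06}, which is applied to other matchings in \cite{DK13,CWZ26}. It is classical that $T$ and $T+\lambda\Id$ are multiplicative for the same derived product; see \cite{Guo12,Brz16}. The homotopy version $\wm$ of this product appears in \cite[Section 9]{WZ21}. From \cite{WZ21} we use only definitions.

\medskip

The plan is the following. Section~\ref{Sect: prelim} collects three standard facts. Section~\ref{Sect: operad} defines $\RBi$ and proves that $\partial^2=0$, and Section~\ref{Sect: minimal} proves the minimal model theorem. Section~\ref{Sect: Linfty}, which is not needed for that theorem, recovers the $L_\infty$-algebra.

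\section{Preliminaries}\label{Sect: prelim}

We fix a commutative ring $\bfk$ and an element $\lambda\in\bfk$. Gradings are homological, signs follow the Koszul rule, and operads are nonsymmetric.

\subsection{Brace operations}\

Let $f,g_1,\dots,g_k$ lie in a graded operad. For $i_1<\dots<i_k$, we write $f(g_1,\dots,g_k)_{i_1,\dots,i_k}$ for the result of grafting $g_1$, then $g_2$, and so on, onto the inputs $i_1,\dots,i_k$ of $f$. The subscripts are dropped when all inputs are used. The brace $f\{g_1,\dots,g_k\}$ is the sum of these elements over all $i_1<\dots<i_k$ \cite{GV95}, and $f\{\}=f$.

For $u$ of degree $0$, put $f\an{u}=f(u,\dots,u)$. Let $f\an{u;g}$ be the sum of all ways of grafting $g$ onto one input of $f$ and $u$ onto all the others. These notations extend to formal sums of elements of different arities. The operad axioms give
\begin{gather}
f\{g\}\an{u}=f\an{u;g\an{u}},\qquad f\an{u}\{g\}=f\an{u;u\{g\}},\label{Eq: brace1}\\
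f\{g\}\{g\}=f\{g\{g\}\}\quad\text{for $g$ of odd degree}.\label{Eq: brace2}
\end{gather}
In \eqref{Eq: brace1} the two sides list the same graftings. In \eqref{Eq: brace2} the terms with $g$ on two different inputs of $f$ cancel in pairs.

\subsection{Cancellation in pairs}\

\begin{lem}\label{Lem: pairs}
Let $C$ be a complex in degrees $\geqslant0$ with a homogeneous basis $U\sqcup U'\sqcup R$, where $R$ lies in degree $0$. Suppose given a bijection $U\to U'$, $u\mapsto u'$, and a function $\nu$ from the basis to $\mathbb N$ with $\nu(u')=\nu(u)$. Assume that for every $u\in U$,
\[
\partial u\in\pm u'+\mathrm{span}\big(U\cup\{v : \nu(v)<\nu(u)\}\big).
\]
Then $\rmH_i(C)=0$ for $i>0$, and $R$ is a basis of $\rmH_0(C)$.
\end{lem}

\begin{proof}
By induction on $\nu$, every chain is congruent modulo boundaries to a combination of elements of $U\cup R$. Let $z$ be a nonzero combination of elements of $U$, and let $u$ occur in $z$ with $\nu(u)$ maximal. The coefficient of $u'$ in $\partial z$ is, up to sign, that of $u$ in $z$. Hence $\partial z\notin\mathrm{span}(R)$.

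It follows that every cycle of positive degree is congruent to $0$, and that no nonzero combination of elements of $R$ is a boundary. Finally, $R$ spans $\rmH_0(C)$ because $U$ has no element of degree $0$.
\end{proof}

\subsection{The operad of $A_\infty$-algebras}\

The dg operad $\Ai$ is free on generators $m_n$ $(n\geqslant2)$ of arity $n$ and degree $n-2$, with
\begin{equation}\label{Eq: dm}
\partial m_n=\sum_{j=2}^{n-1}\sum_{i=1}^{n-j+1}(-1)^{i+1+j(n-i)}\,m_{n-j+1}\circ_i m_j .
\end{equation}
We use the contractibility of the associahedra in the following form.

\begin{thm}[{\cite{Sta63}; see \cite[Section 9.2]{LV12}}]\label{Thm: Stasheff}
For each $k\geqslant1$, the map $\Ai(k)\to\bfk$ sending every tree of degree $0$ to $1$ is a chain homotopy equivalence.
\end{thm}

\begin{remark}
This too follows from Lemma~\ref{Lem: pairs}. Write trees in prefix notation with $x$ for each leaf, spelling $m_n$ as $m|m|\cdots|m$ with $n-1$ letters $m$. Put a tree in $U$ or $U'$ according as its first occurrence of $m|m$ or $mm$ has a bar or not, and pair trees by erasing that bar. Only the right comb is unpaired. Let $\nu$ count the pairs formed by an $m$ and an $x$ to its right. The terms of \eqref{Eq: dm} with $i=1$ erase one bar. The others move some letters $m$ to the right past an $x$, and so lower $\nu$. Thus $\Ai(k)\to\bfk$ is a quasi-isomorphism of bounded complexes of free modules, hence a homotopy equivalence.
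\end{remark}

\section{The operad of homotopy Rota-Baxter algebras}\label{Sect: operad}

In this section we recall the operad $\RBi$ and show that its derivation is a differential. The Rota-Baxter operad $\RB$ is generated by an associative product $\mu$ and a unary operation $T$, subject to \eqref{Eq: RB}.

\begin{defn}[{\cite[Definition 10.3]{WZ21}}]
The graded operad $\RBi$ is free on the $m_n$ $(n\geqslant 2)$ and on generators $T_n$ $(n\geqslant1)$ of arity $n$ and degree $n-1$. Its derivation $\partial$ is given by \eqref{Eq: dm} and
\begin{equation}\label{Eq: dT}
\begin{split}
\partial T_n={}&\sum(-1)^{\alpha}\,m_k(T_{l_1},\dots,T_{l_k})\\
&+\sum(-1)^{\beta}\lambda^{p-q}\;T_{r_1}\circ_i\big(m_p(T_{r_2},\dots,T_{r_q})_{k_1,\dots,k_{q-1}}\big).
\end{split}
\end{equation}
Each sum runs over all terms of arity $n$ of the form shown, with $k,p\geqslant2$ and $1\leqslant q\leqslant p$. The signs are
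\begin{align*}
\alpha&=\sum_{j=1}^k(k-j)(l_j-1),\\
\beta&=i+\Big(p+\sum_{j=2}^q(r_j-1)\Big)(r_1-i)+\sum_{j=2}^q(r_j-1)(p-k_{j-1}).
\end{align*}
\end{defn}

To remove the signs, we pass to the operadic suspension, that is, to the aritywise tensor product with the endomorphism operad of $s\bfk$. This lowers degrees in arity $a$ by $a-1$. For $f$ of arity $a$ and $g$ of arity $c$, it multiplies $f\circ_i g$ by $(-1)^\epsilon$, where $\epsilon=(a-1)|g|+(c-1)(i-1)$ and $|g|$ is the old degree. The map $\partial$ remains a derivation. Modulo $2$,
\[
\epsilon\equiv\begin{cases}(c-1)(a-i)&\text{if }|g|=c-1,\\ c(a-i)+i-1&\text{if }|g|=c-2.\end{cases}
\]
The first case applies to $g=T_l$; it produces $\alpha$ and the last sum in $\beta$. The second applies to $g=m_j$, where it produces the sign in \eqref{Eq: dm}, and to $g=m_p(T_{r_2},\dots,T_{r_q})_{k_1,\dots,k_{q-1}}$, where it produces the rest of $\beta-1$.

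In the suspension, $m=\sum_n m_n$ has degree $-1$ and $T=\sum_nT_n$ has degree $0$. By the computation just made, \eqref{Eq: dm} and \eqref{Eq: dT} become
\begin{equation}\label{Eq: compact}
\partial m=m\{m\},\qquad \partial T=m\an{T}-T\{\wm\},
\end{equation}
where
\[
\wm=\sum_{1\leqslant q\leqslant p}\lambda^{p-q}\,m_p\{\underbrace{T,\dots,T}_{q-1}\}.
\]

\begin{prop}\label{Prop: square}
The derivation \eqref{Eq: compact} satisfies $\partial^2=0$.
\end{prop}

\begin{proof}
By base change we may assume that $\bfk=\mathbb Z[\lambda]$, with $\lambda$ an indeterminate. Expanding the inputs of $m$ gives
\begin{equation}\label{Eq: difference}
m\an{T+\lambda\Id}-m\an{T}=\lambda\wm .
\end{equation}
Hence the equation $\partial u=m\an{u}-u\{\wm\}$ holds for $u=T+\lambda\Id$ as well as for $u=T$. For both choices of $u$, the Leibniz rule and \eqref{Eq: brace1} give
\[
\partial\big(m\an{u}\big)=m\{m\}\an{u}-m\an{u;m\an{u}}+m\an{u;u\{\wm\}}=m\an{u}\{\wm\}.
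\]
Subtract these two equations, use \eqref{Eq: difference} and cancel $\lambda$. This gives $\partial\wm=\wm\{\wm\}$. By \eqref{Eq: brace2},
\begin{align*}
\partial^2m&=m\{m\}\{m\}-m\{m\{m\}\}=0,\\
\partial^2T&=\big(m\an{T}-\partial T\big)\{\wm\}-T\{\partial\wm\}=T\{\wm\}\{\wm\}-T\{\wm\{\wm\}\}=0.
\end{align*}
Since $\partial^2$ is a derivation, it vanishes.
\end{proof}

\begin{remark}\label{Rem: all arities}
The proof makes no use of the ranges of $n$. It applies word for word to the free operad $\mathcal F$ on generators $m_n$ of degree $-1$ and $T_n$ of degree $0$ for all $n\geqslant0$, provided infinite sums of trees are allowed. All the expressions make sense there, since a given tree arises in each of them in only finitely many ways.
\end{remark}

\section{The minimal model}\label{Sect: minimal}

In this section we return to the original grading of $\RBi$ and compute its homology.

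\begin{defn}[\cite{DCV13}]\label{Def: minimal}
A minimal model of an operad $\mathcal P$ is a surjective quasi-isomorphism onto $\mathcal P$ from a dg operad which is free, as a graded operad, on a collection $M=\bigoplus_{i\geqslant1}M_{(i)}$ such that:
\begin{itemize}
\item[(i)] $\partial M$ consists of combinations of trees with at least two vertices;
\item[(ii)] $\partial M_{(i)}$ lies in the suboperad generated by the $M_{(j)}$ with $j<i$.
\end{itemize}
\end{defn}

\begin{thm}\label{Thm: main}
For every $\lambda\in\bfk$, the map $\RBi\to\RB$ sending $m_2$ to $\mu$, $T_1$ to $T$ and the other generators to $0$ is a minimal model of $\RB$.
\end{thm}

The proof has two steps.

\subsection{Making the product associative}\

Let $\calq$ be the quotient of $\RBi$ by the ideal generated by $\partial m_3=m_2\circ_1m_2-m_2\circ_2m_2$ and the $m_n$ with $n\geqslant3$. This ideal is stable under $\partial$, because for $n\geqslant4$ each term of $\partial m_n$ contains some $m_j$ with $j\geqslant3$. So $\calq$ is a dg operad, generated by an associative product and the $T_n$ with no further relations.

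We write $x$ for an input, concatenation for the product, and $[a_1|\cdots|a_n]$ for $T_n(a_1,\dots,a_n)$. Then $\calq$ has a basis of \emph{words}, defined recursively: a word is a nonempty string of \emph{factors}, and a factor is either $x$ or a bracket $[a_1|\cdots|a_n]$ in which $n\geqslant1$ and the $a_i$ are words. The $a_i$ are the \emph{slots} of the bracket. By the slots of a word we mean those of all its brackets, at any depth. The arity of a word $a$ is the number $\ell(a)$ of its letters $x$, and its degree is the number of its bars.

\begin{prop}\label{Prop: strict}
The projection $\pi:\RBi\to\calq$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter both sides by the sum of the degrees of the vertices $T_n$. The filtration is finite in each arity. Every term of $\partial T_n$ has degree $n-2$, and hence lower filtration than $T_n$. So in the associated graded complexes, $\partial$ acts only on the vertices $m_n$.

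Cutting a tree monomial at its vertices $T_n$ leaves trees of $\Ai$, possibly trivial: one at the root and one above each input of each $T_n$. Replacing each of these trees by the concatenation of its inputs gives a word $a$. In the associated graded complex, the monomials giving $a$ span a shift of $\bigotimes_b\Ai(k_b)$. Here $b$ runs through $a$ and its slots, and $k_b$ is the number of factors of $b$. On this summand, $\pi$ is the tensor product of the maps of Theorem~\ref{Thm: Stasheff}, with target $\bfk a$. So $\pi$ is a quasi-isomorphism on the associated graded complexes, and therefore a quasi-isomorphism.
\end{proof}

\subsection{Cancelling the bars}\

In $\calq$, only the terms of \eqref{Eq: dT} with $k=2$ or $p=2$ survive. For example,
\[
\partial[x|x]=[x][x]-[[x]x]-[x[x]]-\lambda[xx].
\]
In general, the differential of a word is a sum of terms of two kinds.
\begin{itemize}
\item[(A)] One bar is replaced by $\cut$. There is exactly one such term for each bar, with coefficient $\pm1$.
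\item[(B)] In one bracket, consecutive slots $a_i|\cdots|a_j$ with $i<j$ are replaced by a single slot $c$, where
\[
c=[a_i|\cdots|a_{j-1}]\,a_j,\quad c=a_i\,[a_{i+1}|\cdots|a_j],\quad\text{or}\quad c=a_ia_j\ \ (j=i+1).
\]
\end{itemize}

\begin{prop}\label{Prop: words}
We have $\rmH_i(\calq)=0$ for $i>0$. The words containing neither $|$ nor $\cut$ form a basis of $\rmH_0(\calq)$.
\end{prop}

\begin{proof}
For a word $a$, put
\[
\nu(a)=\sum_{b\text{ a slot of }a}\big(\ell(a)-\ell(b)\big)\in\mathbb N .
\]
A term (A) keeps all slots and their lengths $\ell(b)$, so it preserves $\nu$. A term (B) trades one or both of the slots $a_i,a_j$ for the strictly longer slot $c$, and every other slot survives with the same length. So it lowers $\nu$.

Call an occurrence of $|$ or $\cut$ in a word a \emph{joint}. Exchanging $|$ and $\cut$ at one joint gives another word, and affects no other joint. Let $U$ be the set of words whose leftmost joint is $|$, let $U'$ be the set of those whose leftmost joint is $\cut$, and let $R$ be the set of words without joints. Exchanging at the leftmost joint is a bijection $u\mapsto u'$ from $U$ to $U'$ which preserves $\nu$.

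For $u\in U$, the term (A) at the first bar is $\pm u'$, the other terms (A) lie in $\pm U$, and the terms (B) have smaller $\nu$. The words in $R$ have no bars, so they have degree $0$. Lemma~\ref{Lem: pairs} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
The degree $0$ part of $\RBi$ is the free operad on $m_2$ and $T_1$. The boundaries in it form the ideal generated by $\partial m_3$ and $\partial T_2$, which are associativity and the relation \eqref{Eq: RB}. So the given map is a surjective morphism of dg operads and induces $\rmH_0(\RBi)\cong\RB$. By Propositions~\ref{Prop: strict} and~\ref{Prop: words}, there is no other homology.

Condition (i) of Definition~\ref{Def: minimal} is visible in \eqref{Eq: dm} and \eqref{Eq: dT}. For (ii), let $M_{(i)}$ be spanned by $m_{i+1}$ and $T_i$, the generators of degree $i-1$. Their boundaries have degree $i-2$, and so involve only generators of smaller degree.
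\end{proof}

\begin{remark}
The proof uses no normal form for Rota-Baxter algebras. On the contrary, Proposition~\ref{Prop: words} reproves that the Rota-Baxter words of \cite{EG08} form a basis of $\RB$.
\end{remark}

\section{The $L_\infty$-algebra structure on the deformation complex}\label{Sect: Linfty}

In this section $\bfk$ is a field of characteristic $0$, and we deduce \cite[Theorem 8.1]{WZ21} from Proposition~\ref{Prop: square}. The passage from a differential on a free operad to an $L_\infty$-algebra is standard \cite{KS00,VdL02} and is also used in \cite{WZ24}. We spell it out in order to include the cochains of arity $0$.

For a graded space $V$, let $E=\prod_{n\geqslant0}\Hom((sV)^{\otimes n},sV)$. It carries the braces of the endomorphism operad of $sV$ and the bracket $[f,g]_G=f\{g\}-(-1)^{|f||g|}g\{f\}$. Put $\frakC(V)=E\oplus s^{-1}E$. The operations $l_n$ of \cite[Section 8.1]{WZ21} on this space correspond, through
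\[
q_n(sx_1,\dots,sx_n)=(-1)^{\sum_j(n-j)|x_j|}\,s\,l_n(x_1,\dots,x_n),
\]
to graded symmetric operations $q_n$ of degree $-1$ on $sE\oplus E$. This sign turns the signs $(-1)^\eta$ and $(-1)^\xi$ of that reference into Koszul signs, with the following result. Let $f,g,u_1,\dots,u_k\in E$, where $f$ has arity $p$. Then
\[
q_1(sf)=\delta_{p,0}\,f,\qquad q_2(sf,sg)=(-1)^{|f|}s[f,g]_G,
\]
and for $1\leqslant k\leqslant p$,
\begin{multline*}
q_{k+1}(sf,u_1,\dots,u_k)=\sum_{\sigma\in S_k}\varepsilon(\sigma)\Big(\delta_{k,p}\,f\{u_{\sigma(1)},\dots,u_{\sigma(k)}\}\\
-(-1)^{|f||u_{\sigma(1)}|}\lambda^{p-k}\,u_{\sigma(1)}\big\{f\{u_{\sigma(2)},\dots,u_{\sigma(k)}\}\big\}\Big).
\end{multline*}
Here $\varepsilon(\sigma)$ is the Koszul sign of the permutation of the arguments. All components not determined from these by symmetry are zero.

\begin{thm}
The operations $l_n$ make $\frakC(V)$ an $L_\infty$-algebra.
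\end{thm}

\begin{proof}
In terms of the $q_n$, the generalised Jacobi identities assert the vanishing of
\[
J_n(w_1,\dots,w_n)=\sum_{i=1}^n\sum_{\sigma\in\Sh(i,n-i)}\varepsilon(\sigma)\,q_{n-i+1}\big(q_i(w_{\sigma(1)},\dots,w_{\sigma(i)}),w_{\sigma(i+1)},\dots,w_{\sigma(n)}\big)
\]
for homogeneous $w_j\in sE\oplus E$. Fix the $w_j$, and extend scalars to the graded commutative algebra generated by square-zero elements $\theta,t_1,\dots,t_n$, where $|\theta|=1$ and $|t_j|=-|w_j|$. The formulas for the $q_k$ obey the Koszul rule, so they remain valid.

Let $z=(sb,r)$ have degree $0$ and coefficients in the nilpotent ideal $(\theta,t_1,\dots,t_n)$. Then $m\mapsto b$, $T\mapsto r$ defines an operad morphism $\phi$ on the operad $\mathcal F$ of Remark~\ref{Rem: all arities}; nilpotence makes it well defined on infinite sums. Comparing the formulas for the $q_k$ with \eqref{Eq: compact} gives
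\begin{equation}\label{Eq: Q}
Q(z):=\sum_{k\geqslant1}\frac1{k!}\,q_k(z,\dots,z)=\big(-s\phi(\partial m),\ \phi(\partial T)\big).
\end{equation}
Since $\partial$ is a derivation, $\phi+\theta\phi\partial$ is also an operad morphism. Since $s\theta=-\theta s$, it is the one attached to $z+\theta Q(z)$. Applying \eqref{Eq: Q} to it and using $\partial^2=0$, we get $Q(z+\theta Q(z))=Q(z)$. On the other hand, expanding by multilinearity gives
\[
Q\big(z+\theta Q(z)\big)=Q(z)-\theta\sum_{k\geqslant1}\frac1{k!}\,J_k(z,\dots,z).
\]
For $z=\sum_jt_jw_j$, the coefficient of $\theta t_1\cdots t_n$ in the last term is $\pm J_n(w_1,\dots,w_n)$. Hence $J_n(w_1,\dots,w_n)=0$.
\end{proof}

\end{document}
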